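\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[A criterion for the Bergman kernel expansion]
{A necessary and sufficient condition for the Bergman kernel expansion of a sequence of line bundles}
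\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider holomorphic line bundles with continuous Hermitian metrics on a compact K\"ahler manifold, whose normalized Chern classes approach the class of a K\"ahler form $\omega$ at a given rate. For every $r\ge0$ we determine exactly when their Bergman kernel functions have the expansion attached to $\omega$, at that rate, in the $\cC^r$-topology. The condition involves only the determinant of the curvature. In particular, the expansion of Coman, Lu, Ma and Marinescu holds without loss of derivatives and has a converse.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Let $(X,\vartheta)$ be a compact connected K\"ahler manifold of dimension $n$ and put $dv=\vartheta^n/n!$. A continuous Hermitian metric $h$ on a holomorphic line bundle $L$ defines, together with $dv$, an inner product on $H^0(X,L)$. The Bergman kernel function is $P_h=\sum_j|S_j|_h^2$, where $(S_j)$ is an orthonormal basis. In geometric quantization it is the density of states. If $c_1(L,h)=\omega$ is a K\"ahler form, the Bergman kernel function of $(L^p,h^p)$ has an asymptotic expansion $\sum_j b_jp^{n-j}$ \cite{Ti,Cat,Z,MM}. The coefficients are local expressions in $\omega$ and $dv$, starting with $b_0=\omega^n/\vartheta^n$, so they make sense for any K\"ahler form.

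Coman, Lu, Ma and Marinescu replaced the tensor powers by a sequence $(L_p,h_p)$. Write $P_p=P_{h_p}$, and let $A_p\to\infty$ and $a>0$. Their main result \cite[Theorem 0.1]{CLMM} says that
\begin{equation}\label{hyp}
A_p^{-1}c_1(L_p,h_p)=\omega+O(A_p^{-a})
\end{equation}
in the $\cC^\infty$-topology implies
\begin{equation}\label{exp}
P_p=\sum_{0\le j<a}b_jA_p^{n-j}+O(A_p^{n-a})
\end{equation}
in the $\cC^\infty$-topology.

We give a condition that is both necessary and sufficient, in each topology $\cC^r$ separately and for arbitrarily slow rates as well. Here $r\ge0$ is real, $\cC^r$ is the H\"older space when $r$ is not an integer, and $\|\cdot\|_r$ is its norm.

\begin{thm}\label{main}
Let $\omega$ be a K\"ahler form on $X$, and let $(L_p,h_p)$ be holomorphic line bundles with continuous Hermitian metrics. Let $A_p\to\infty$, $\eps_p\to0$ and $N\ge1$ satisfy $A_p^{-N}=O(\eps_p)$ and
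\begin{equation}\label{class}
A_p^{-1}c_1(L_p)=[\omega]+O(\eps_p)\quad\text{in }H^2(X,\R).
\end{equation}
Then for every $r\ge0$ the following are equivalent.
\begin{itemize}
\item[(i)] $A_p^{-n}P_p=\sum_{j<N}b_jA_p^{-j}+O(\eps_p)$ in $\cC^r$.
\item[(ii)] For large $p$ there are smooth positively curved metrics $h_p'$ on $L_p$ with
\[
h_p/h'_p=1+O(\eps_p),\qquad A_p^{-n}c_1(L_p,h_p')^n=\omega^n+O(\eps_p)\qquad\text{in }\cC^r.
\]
\end{itemize}
If $r$ is not an integer, or if $n=1$, they are also equivalent to:
\begin{itemize}
\item[(iii)] Condition {\rm(ii)} holds with $A_p^{-1}c_1(L_p,h'_p)=\omega+O(\eps_p)$ in $\cC^r$.
\end{itemize}
\end{thm}

No positivity is assumed of $h_p$. When $r$ is an integer and $n\ge2$, condition (iii) is strictly stronger than the other two. For $r=0$, conditions (i) and (ii) can even hold while the normalized curvatures are unbounded. Examples are given in Section \ref{s4}.

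The choice $\eps_p=A_p^{-a}$ sharpens the theorem of \cite{CLMM} as follows.

\begin{cor}\label{cor1}
Let $a>0$ and $r\ge0$.

{\rm(a)} If \eqref{hyp} holds in $\cC^r$, then \eqref{exp} holds in $\cC^r$.

{\rm(b)} If \eqref{hyp} holds in cohomology and \eqref{exp} holds in $\cC^\infty$, then \eqref{hyp} holds in $\cC^\infty$.
\end{cor}

Thus a $\cC^0$ estimate on the curvature yields every term of \eqref{exp} in the uniform norm, however large $a$ is. In particular, the two-sided bound on $P_p$ assumed in the equidistribution theorem \cite[Theorem 0.4]{CLMM} follows from its other hypothesis.

For the leading term, the classes need not converge.

\begin{cor}\label{cor2}
Suppose that the classes $A_p^{-1}c_1(L_p)$ stay in a compact subset of the K\"ahler cone. Let $b$ be a smooth positive function and $r\ge0$. Then $A_p^{-n}P_p\to b$ in $\cC^r$ if and only if there are smooth positively curved metrics $h'_p$ with $h_p/h_p'\to1$ and $A_p^{-n}c_1(L_p,h_p')^n\to b\,\vartheta^n$ in $\cC^r$.
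\end{cor}

Earlier results with finitely many derivatives ask for more regularity than they return. The leading term in $\cC^0$ is obtained for $\cC^3$ metrics by Coman, Ma and Marinescu \cite[Theorem 1.3]{CMM} and by Bojnik and G\"uny\"uz \cite{BG}. Dinh, Ma and Nguyen \cite{DMN} bound the remainder using higher norms of the metric. B\l ocki and Darvas \cite{BD} need only two-sided curvature bounds, and obtain two-sided estimates for Bergman kernels and metrics. The recent heat kernel asymptotics of Liu, Ma, Marinescu and Wang \cite{LMMW} assume $\cC^\infty$ convergence of the curvatures.

The closest precedent for the necessity of (ii) is the theory of $\nu$-balanced metrics. These exist by work of Bourguignon, Li and Yau \cite{BLY} and Donaldson \cite{Do}. For powers of one bundle and a fixed smooth volume form $\nu$, they converge to the solution of the Calabi problem \cite{Do,Ke}. Corollary \ref{cor1}(b) is in the spirit of that theorem. Theorem \ref{main} requires estimates that depend only on a $\cC^r$ norm of the density.

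All our results come from one uniform comparison. Let $\cK$ be a set of K\"ahler forms that is bounded in $\cC^\infty$ and bounded below by a positive multiple of $\vartheta$. Let $(L,h_0)$ satisfy
\[
c_1(L,h_0)=A\omega_0,\qquad \omega_0\in\cK,\quad A\ge1,
\]
and write $P_0=P_{h_0}$ and $dd^c=\frac{i}{2\pi}\ddb$. A \emph{representation} of a continuous metric $h$ on $L$ is an expression
\begin{equation}\label{rep}
h=h_0e^{-A\varphi-v},\qquad \varphi\in\cC^\infty(X),\quad\omega_\varphi:=\omega_0+dd^c\varphi>0,\quad v\in\cC^0(X).
\end{equation}
Put $f_\varphi=\log(\omega_\varphi^n/\omega_0^n)$ and
\[
E_r(h)=\|\log(P_h/P_0)\|_r,\qquad M_r(h)=\inf\big(\|f_\varphi\|_r+\|v\|_r\big),
\]
where the infimum is over all representations.

\begin{thm}\label{unif}
For $r\ge0$ and $N\ge1$ there are $c,C,A_0>0$, depending only on $X,\vartheta,\cK,r,N$, such that if $A\ge A_0$ and $\min\{E_r(h),M_r(h)\}\le c$, then
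\[
E_r(h)\le C\big(M_r(h)+A^{-N}\big),\qquad M_r(h)\le C\big(E_r(h)+A^{-N}\big).
\]
\end{thm}

Section \ref{s1} reduces the Bergman kernel to a smooth, translation equivariant functional of a weight on $\C^n$. Equivariance is what prevents a loss of derivatives. Section \ref{s2} shows that a potential with nearly prescribed determinant is nearly quadratic at the scale $A^{-1/2}$, in linear coordinates that may be very distorted. It uses Caffarelli's iteration \cite{Caf}, which Cheng and Xu \cite{CX} adapted to the complex equation by means of Savin's theorem \cite{Sa}. The theorems are proved in Section \ref{s3}, and Section \ref{s4} contains the examples.

\section{Localization of the Bergman kernel}\label{s1}

On $\C^n$ we write $\lambda$ for Lebesgue measure, $B_R=B(0,R)$, $\jb z=(1+|z|^2)^{1/2}$ and $\tau_\zeta w=w(\cdot+\zeta)$. From now on $\ddb w$ denotes the matrix $(w_{j\bar k})$, and $\nabla^2w$ is the real Hessian.

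\subsection{Weighted kernels on $\C^n$}

Let $\cV$ be the space of real functions $w=w_1+w_2$, where $w_1$ is smooth with bounded real Hessian and $w_2$ is bounded and continuous. For $d\ge2$ set
\[
|w|_\cV=\inf_{w=w_1+w_2}\big(\sup|\nabla^2w_1|+\sup|w_2|\big),\qquad
[w]_d=\inf_{\ell\text{ affine}}\ \sup_z\jb z^{-d}|w(z)-\ell(z)|.
\]
These are norms on $\cV$ modulo affine functions. They satisfy $[w]_d\le C|w|_\cV$ and $[\tau_\zeta w]_d\le C\jb\zeta^d[w]_d$.

Let $\cW_\Lambda$ consist of the weights $\Phi=\Phi_1+\Phi_2\in\cV$ with
\[
|\nabla^2\Phi_1|\le\Lambda,\qquad \ddb\Phi_1\ge\Lambda^{-1}I,\qquad|\Phi_2|\le\Lambda .
\]
This set is convex, and is invariant under translations and addition of affine functions. A uniform neighbourhood of it lies in $\cW_{2\Lambda}$. Constants in this section may depend on $\Lambda$. We denote by $\|\cdot\|_\Phi$, $\Pi_\Phi$ and $K_\Phi$ the norm, Bergman projection and Bergman kernel of $L^2(e^{-\Phi}d\lambda)$.

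On each unit ball $\Phi$ is within $O(1)$ of an affine function. Hence holomorphic functions satisfy
\begin{equation}\label{mean}
|f(\zeta)|^2e^{-\Phi(\zeta)}\le C\int_{B(\zeta,1)}|f|^2e^{-\Phi}d\lambda .
\end{equation}
H\"ormander's estimate for $\Phi_1$ gives
\begin{equation}\label{horm}
\|f-\Pi_\Phi f\|_\Phi\le C\|\db f\|_\Phi .
\end{equation}
The next estimates are of a well-known type \cite{Ch,Del}. We include a proof for our class of weights.

\begin{lemma}\label{decay}
For $\Phi\in\cW_\Lambda$,
\begin{equation}\label{ker}
K_\Phi(z,z)\ge ce^{\Phi(z)},\qquad |K_\Phi(z,\zeta)|\le Ce^{\Phi(z)/2+\Phi(\zeta)/2-c|z-\zeta|}.
\end{equation}
If $f\in\cC_c^\infty(\C^n)$ is holomorphic on $B(\zeta,R)$, $R\ge1$, then
\begin{equation}\label{far}
|(f-\Pi_\Phi f)(\zeta)|\le Ce^{\Phi(\zeta)/2-cR}\|\db f\|_\Phi .
\end{equation}
\end{lemma}

\begin{proof}
For the lower bound assume that $z=0$ and that $\Phi_1$ vanishes to first order there. Take a cutoff $\chi$ equal to $1$ near $0$. Solve $\db g=\db\chi$ with the weight $\Phi_1+n\log\frac{|z|^2}{|z|^2+2n\Lambda}$, whose complex Hessian is at least $(2\Lambda)^{-1}I$. Then $\chi-g$ is entire, has bounded norm, and equals $1$ at $0$.

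Next let $\rho$ be smooth and bounded, with $|\nabla\rho|+|\nabla^2\rho|\le\epsilon$. Suppose that $g$ and $\db g$ have finite norm, and put $g_1=\Pi_{\Phi+2\rho}(e^{2\rho}g)$. Then $\|e^{-\rho}g_1\|_\Phi\le\|e^\rho g\|_\Phi$, and \eqref{horm} gives
\[
\|e^{\rho}g-e^{-\rho}g_1\|_\Phi\le C\epsilon\|e^\rho g\|_\Phi+C\|e^\rho\db g\|_\Phi .
\]
Pairing with $e^\rho g$, we obtain for small $\epsilon$
\[
\|e^\rho g\|_\Phi^2\le2|\langle g_1,g\rangle_\Phi|+C\|e^\rho g\|_\Phi\|e^\rho\db g\|_\Phi .
\]
If $g=K_\Phi(\cdot,\zeta)$, the inner product is $g_1(\zeta)$, so \eqref{mean} yields $\|e^\rho g\|_\Phi\le Ce^{\rho(\zeta)+\Phi(\zeta)/2}$. If $g=f-\Pi_\Phi f$, the inner product vanishes, so $\|e^\rho g\|_\Phi\le C\|e^\rho\db f\|_\Phi$. Take $\rho=\pm cM\tanh(\jb{z-\zeta}/M)$ in the respective cases, let $M\to\infty$, and apply \eqref{mean}.
\end{proof}

\subsection{Comparison with the global kernel}

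Let $Y$ be a complex manifold with a volume form $dv$ and a line bundle with continuous metric $h$. A \emph{$\Phi$-chart of radius $R$} is a holomorphic chart onto $B_R$ together with a holomorphic frame $e$ such that $|e|_h^2\,dv=e^{-\Phi}d\lambda$. Let $\Pi_Y$ be the Bergman projection of $Y$ and $K_Y$ its kernel in this frame. Then $P_h\,dv=K_Y(z,z)e^{-\Phi}d\lambda$.

\begin{lemma}\label{loc}
Let $\Phi\in\cW_\Lambda$. Suppose that in a $\Phi$-chart of radius $R$
\begin{equation}\label{solv}
\|fe-\Pi_Y(fe)\|_{L^2(Y)}\le\Lambda'\|\db f\|_\Phi\qquad\text{for all }f\in\cC_c^\infty(B_R).
\end{equation}
If $R$ is large in terms of $\Lambda,\Lambda'$, then for every $k$
\[
\|\log K_Y(z,z)-\log K_\Phi(z,z)\|_{\cC^k(B_{R/4})}\le C_ke^{-cR}.
\]
\end{lemma}

\begin{proof}
Fix $\zeta\in B_{R/3}$ and a cutoff $0\le\chi\le1$ in $B_R$, with bounded gradient, equal to $1$ on $B_{R/2}$. Put $f=\chi K_\Phi(\cdot,\zeta)/K_\Phi(\zeta,\zeta)^{1/2}$. By \eqref{ker}, $\|\db f\|_\Phi\le Ce^{-cR}$. The section $\Pi_Y(fe)$ has norm at most $1$. By \eqref{solv} and \eqref{mean}, its coefficient at $\zeta$ is $K_\Phi(\zeta,\zeta)^{1/2}(1+O(e^{-cR}))$.

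Conversely, if $fe$ is the restriction of a holomorphic section of norm $1$, then \eqref{far} applied to $\chi f$ gives $|f(\zeta)|\le K_\Phi(\zeta,\zeta)^{1/2}(1+Ce^{-cR})$. The extremal property of Bergman kernels now gives the case $k=0$ on $B_{R/3}$.

Near any point of $B_{R/4}$, subtract an affine function from $\Phi$ so that it is bounded on a ball of fixed size. Both kernels are then bounded, and bounded below on the diagonal. By Cauchy's estimates, all derivatives of their logarithms on the diagonal are bounded. Interpolation gives the general case.
\end{proof}

On $X$, condition \eqref{solv} needs no quantitative lower bound for the curvature.

\begin{lemma}\label{glob}
Let $h$ have a representation \eqref{rep} with $|\varphi|,|v|\le1$. Consider a $\Phi$-chart of radius $2R$, with $\Phi\in\cW_\Lambda$, on which $\log(dv/d\lambda)$ has oscillation at most $\Lambda$. If $A$ and $R$ are large, then \eqref{solv} holds on $B_R$, with $\Lambda'$ depending only on $X,\vartheta,\cK,\Lambda$.
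\end{lemma}

\begin{proof}
Let $\phi$ be the weight of $h_0e^{-A\varphi}$ in the frame $e$. After adding a constant to $\Phi_1$ we have $|\phi-\Phi_1|\le C_1$ on $B_{2R}$. The function
\[
\phi^\sharp=\Phi_1+(C_1+1)(2-|z|^2/R^2)
\]
satisfies $\ddb\phi^\sharp\ge(2\Lambda)^{-1}I$. It is at least $\phi+1$ on $B_R$ and at most $\phi-1$ near $\partial B_{2R}$. The regularized maximum of $\phi$ and $\phi^\sharp$ therefore defines a smooth positively curved metric $h^\sharp$ on $L$. This metric is uniformly comparable to $h$ and has weight $\phi^\sharp$ on $B_R$.

Choose $C_2$ with $C_2\omega_0+c_1(K_X^*,dv)\ge0$, and put $\tilde h=(h^\sharp)^{1-C_2/A}h_0^{C_2/A}$. Since $|\varphi|\le1$, this metric is still comparable to $h$. The curvature $\Omega$ of $L\otimes K_X^*$ is now at least $\frac12c_1(L,h^\sharp)$. The H\"ormander--Demailly estimate \cite[Ch.~VIII]{Dem} bounds the squared distance from $fe$ to $H^0(X,L)$ by
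\[
C\int|\db f|^2_\Omega\,|e|^2_{\tilde h}\,dv\le C\|\db f\|_\Phi^2 .\qedhere
\]
\end{proof}

\subsection{Dependence on the weight}

Define
\[
F(\Phi)=\log K_\Phi(0,0)-\Phi(0),\qquad \Gamma(\Phi)=\ddb\log K_\Phi(z,z)\big|_{z=0},\qquad\Theta=(F,\Gamma).
\]
These quantities are unchanged when an affine function is added to $\Phi$. The corresponding quantities at a point $\zeta$ are given by $\Theta(\tau_\zeta\Phi)$.

\begin{lemma}\label{smooth}
The map $\Theta$ is smooth on $\bigcup_\Lambda\cW_\Lambda$ with respect to $|\cdot|_\cV$. For $\Phi\in\cW_\Lambda$, $k\ge1$ and $d\ge2$,
\[
|D^k\Theta(\Phi)[w_1,\dots,w_k]|\le C_{k,d}\,[w_1]_d\cdots[w_k]_d .
\]
\end{lemma}

\begin{proof}
We claim that for $w\in\cV$
\begin{equation}\label{var}
\frac d{ds}\Big|_{s=0}K_{\Phi+sw}(z,\zeta)=\int K_\Phi(z,y)w(y)K_\Phi(y,\zeta)e^{-\Phi(y)}d\lambda(y).
\end{equation}
For bounded $w$ this follows from $K_{\Phi+sw}(\cdot,\zeta)=(\Pi_\Phi e^{-sw}\Pi_\Phi)^{-1}K_\Phi(\cdot,\zeta)$, where the inverse is taken on the Bergman space.

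In general put $w^R=\chi(\cdot/R)w$, with $\chi$ a fixed cutoff equal to $1$ near $0$. These functions are bounded in $\cV$ for $R\ge1$, so $\Phi+sw^R\in\cW_{2\Lambda}$ for small $s$. Lemma \ref{loc}, with $Y=\C^n$, shows that $K_{\Phi+sw^R}\to K_{\Phi+sw}$ on the diagonal. By Montel's theorem and polarization, the convergence holds everywhere. By \eqref{ker} we can pass to the limit in the form of \eqref{var} integrated in $s$. This proves the claim.

By \eqref{ker} we may also differentiate \eqref{var} repeatedly under the integral sign. The $k$-th derivative is a finite signed sum of integrals
\[
\int K_\Phi(z,y_1)W_1(y_1)K_\Phi(y_1,y_2)\cdots W_j(y_j)K_\Phi(y_j,\zeta)\prod_i e^{-\Phi(y_i)}d\lambda(y_i),
\]
where the $W_i$ are products in which each of $w_1,\dots,w_k$ occurs once altogether. Normalize $\Phi_1$ to vanish to first order at $0$. For $z,\zeta\in B_1$ these integrals are at most $C\prod_i\sup_y\jb y^{-d}|w_i(y)|$. Cauchy's estimates, the lower bound in \eqref{ker} and invariance under affine functions give the stated inequality. The iterated directional derivatives are multilinear and locally uniformly bounded, so $\Theta$ is smooth.
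\end{proof}

In particular, for $\Phi,\Phi'\in\cW_\Lambda$,
\begin{equation}\label{freeze}
|D\Theta(\Phi)[w]-D\Theta(\Phi')[w]|\le C[\Phi-\Phi']_3\,[w]_3 .
\end{equation}

\subsection{Quadratic weights}

Let $Q$ be a real quadratic polynomial with $g=\ddb Q>0$. Put $\cL_g=\tr(g^{-1}\ddb)$ and $H_g=e^{\cL_g}$. Thus $H_g$ is convolution with $\pi^{-n}(\det g)e^{-|z|_g^2}$. The explicit Bargmann--Fock kernel and \eqref{var} give $F(Q)=\log(\pi^{-n}\det g)$, $\Gamma(Q)=g$ and
\begin{equation}\label{fock}
DF(Q)[w]=(H_gw-w)(0),\qquad D\Gamma(Q)[w]=\ddb H_gw(0).
\end{equation}
For tempered distributions $w$ we have
\begin{equation}\label{conv}
H_gw-w=\kappa_g*\cL_gw,\qquad \cL_gH_gw=k_g*(H_gw-w).
\end{equation}
Here $\kappa_g$ is the kernel of $\int_0^1e^{s\cL_g}ds$. It and its gradient are integrable, and all its derivatives have Gaussian decay at infinity. If $q(\xi)\ge0$ is the symbol of $-\cL_g$, then $k_g$ has Fourier transform $q/(e^q-1)$. Hence $k_g$ is a Schwartz function. These bounds are uniform for $g$ in a compact set of positive matrices. The second identity in \eqref{conv} will let us recover the determinant of the curvature from the Bergman function.

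\section{Monge--Amp\`ere estimates at small scales}\label{s2}

Every point of $X$ is the centre of a holomorphic chart $y$ onto $B_5$ in which
\[
\omega_0=dd^c\phi_0,\qquad dv=e^{-\sigma}d\lambda,\qquad g_0:=\ddb\phi_0\ge cI,
\]
with $\phi_0$ and $\sigma$ bounded in $\cC^\infty$. We use translates of finitely many charts, so these bounds are uniform in the point and in $\omega_0\in\cK$. In this section $\varphi$ is smooth, $\omega_\varphi>0$ and $\sup\varphi=0$.

\subsection{Stability and approximation}

\begin{lemma}\label{stab}
If $\|f_\varphi\|_0\le c$, then $\|\varphi\|_0\le C\|f_\varphi\|_0$. If $s>0$ is not an integer and $\|f_\varphi\|_s\le c_s$, then $\|\varphi\|_{s+2}\le C_s\|f_\varphi\|_s$.
\end{lemma}

\begin{proof}
For the second assertion, apply the inverse function theorem to $\varphi\mapsto\omega_\varphi^n/\omega_0^n-1$ between the mean-zero subspaces of $\cC^{s+2}$ and $\cC^s$. Its derivative at $0$ is uniformly invertible by Schauder theory. The resulting solution equals $\varphi$ up to a constant, by Calabi's uniqueness theorem.

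For the first we use a contact set, as in B\l ocki's proof of the uniform estimate \cite{Bl}. Let $m=\|f_\varphi\|_0$, which we may assume positive. The arithmetic-geometric mean inequality gives $\tr_{\omega_0}dd^c\varphi\ge-m$. Green's formula then gives $\|\varphi\|_{L^1}\le Cm$.

In a chart centred at a minimum point of $\varphi$, set $\psi=\varphi+m|y|^2$. For $\xi\in\R^{2n}$ with $|\xi|<m$, the function $\psi-\xi\cdot y$ attains its minimum over $\overline B_1$ in the interior. Let $Z$ be the set of all these minimum points. On $Z$ we have $\varphi\le\min\varphi+m$ and $\nabla^2\psi\ge0$.

On $Z$ the eigenvalues of $\omega_\varphi$ relative to $\omega_0$ are thus at least $1-Cm$. Their product is at most $e^m$, so each is at most $1+Cm$. Hence $\Delta\psi\le Cm$ and $\det\nabla^2\psi\le Cm^{2n}$ on $Z$. Since $\nabla\psi(Z)=B_m$, the area formula gives $\lambda(Z)\ge c$. Therefore $|\min\varphi|\le m+C\|\varphi\|_{L^1}\le Cm$.
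\end{proof}

\begin{lemma}\label{step}
Let $g$ be the complex Hessian of a smooth function on $\overline B_1$, with $\|g\|_3\le\Lambda$ and $g\ge\Lambda^{-1}I$. There are $\delta_*,C>0$, depending on $n,\Lambda$, with the following property. Suppose that $\psi\in\cC^\infty(\overline B_1)$, $g+\ddb\psi>0$ and
\[
|\psi|\le\delta\le\delta_*,\qquad|\log\det(I+g^{-1}\ddb\psi)|\le m\le1.
\]
Then there is a smooth $w$ with $g+\ddb w>0$ and
\[
\det(g+\ddb w)=\det g,\qquad|\psi-w|\le Cm,\qquad\|w\|_{\cC^3(B_{1/4})}\le C\delta .
\]
\end{lemma}

\begin{proof}
The Dirichlet problem on the ball, with smooth boundary values and smooth positive density, has a smooth strictly plurisubharmonic solution \cite{CKNS}. This gives $w$ with $w=\psi$ on $\partial B_1$. The comparison principle gives $|w|\le\delta$. Since $\det(M+sI)^{1/n}\ge(\det M)^{1/n}+s$ for $M>0$ and $s\geq0$, it also gives $|\psi-w|\le Cm(1-|y|^2)$.

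Savin's theorem \cite[Theorem 1.1]{Sa} applies to equations $\mathcal F(\nabla^2w,y)=0$ where $\mathcal F(M,y)$ is nondecreasing in $M$, vanishes at $M=0$, and is $\cC^2$ and uniformly elliptic near $M=0$. It states that a solution with sufficiently small sup norm on $B_1$ has $\cC^{2,\alpha}(B_{1/2})$ norm as small as we wish. We apply it to $\det_+(g+\ddb w)-\det g$, where $\det_+$ is the determinant on semipositive matrices and $0$ on the others.

Differentiating the equation and using Schauder estimates then bounds $w$ in $\cC^{3,\alpha}(B_{1/3})$. So $w$ solves the homogeneous linear equation $\int_0^1\frac d{ds}\det(g+s\ddb w)\,ds=0$, which is uniformly elliptic with coefficients bounded in $\cC^{1,\alpha}$. Schauder's estimate for this equation gives the bound $C\delta$.
\end{proof}

\subsection{Iteration}

We iterate Lemma \ref{step} in two ways. The first keeps the coordinates fixed and stops at a scale determined by $f_\varphi$.

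\begin{lemma}\label{fixed}
Suppose that $\|f_\varphi\|_0\le m\le c$ and $0<m^4\le\rho\le\frac14$. For each $x\in B_4$ there is a smooth $w$ on $B(x,\rho)$ with
\[
|\varphi-w|\le Cm\rho^2,\qquad|\nabla^2w|\le Cm\rho^{-1/16},\qquad|\cL_{g_0(x)}w|\le Cm .
\]
\end{lemma}

\begin{proof}
Put $\rho_j=\mu^j$ and $\delta_j=C_0m\rho_j^{-1/16}$, with $\mu\le\frac14$ and $C_0$ to be chosen. While $\rho_j\ge m^4$ we have $\delta_j\le C_0m^{3/4}\le\delta_*$, if $c$ is small.

Suppose that $|\varphi-\ell_j|\le\delta_j\rho_j^2$ on $B(x,\rho_j)$ for an affine $\ell_j$. For $j=0$ this holds by Lemma \ref{stab}, if $C_0$ is large. Apply Lemma \ref{step} to $\rho_j^{-2}(\varphi-\ell_j)(x+\rho_j\,\cdot)$ and scale back. We obtain $w_j$ on $B(x,\rho_j/4)$ with
\[
|\varphi-w_j|\le Cm\rho_j^2,\qquad|\nabla^2w_j|\le C\delta_j,\qquad\det(g_0+\ddb w_j)=\det g_0 .
\]
Let $\ell_{j+1}$ be the first order Taylor polynomial of $w_j$ at $x$. Then
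\[
|\varphi-\ell_{j+1}|\le C_1(m\mu^{-2}+\delta_j)\rho_{j+1}^2\quad\text{on }B(x,\rho_{j+1}),
\]
with $C_1$ independent of $\mu$ and $C_0$. The induction continues if $\mu^{-1/16}\ge2C_1$ and $C_0\ge\mu^{-2}$.

Take $w=w_j$ for the last $j$ with $\rho_j\ge4\rho$. Expanding the determinant gives $|\cL_{g_0(x)}w|\le C(\delta_j^2+\rho_j\delta_j)\le Cm$.
\end{proof}

The second iteration changes coordinates at each step and reaches all scales. Compare the construction of sections in \cite{CX}.

\begin{lemma}\label{affine}
Suppose that $\|f_\varphi\|_0\le m\le c$ and $0<t\le c$. There are $T\in GL_n(\C)$ and a pluriharmonic polynomial $q$ such that
\[
|\det T|^2\det g_0(0)=t^{2n},\qquad\|T\|\le Ct^{1/2},
\]
and, whenever $|Tz|\le1$,
\[
\big|t^{-2}(\phi_0+\varphi)(Tz)-q(z)-|z|^2\big|\le C(m+t^{1/2})\jb z^3 .
\]
\end{lemma}

\begin{proof}
For $t_j=t_0\mu^j$ we construct $T_j,q_j$ such that $|\det T_j|^2\det g_0(0)=t_j^{2n}$, $\|T_j\|\le C_0t_j^{1/2}$, and
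\[
\psi_j(z):=t_j^{-2}(\phi_0+\varphi)(T_jz)-q_j(z)-|z|^2
\]
satisfies $|\psi_j|\le\delta_j\jb z^3$ on $\{|T_jz|\le1\}$, where $\delta_j=C_1(mt_0^{-2}+t_j^{1/2})$. For $j=0$ choose $T_0$ with $|T_0z|_{g_0(0)}=t_0|z|$, and use Taylor's formula and Lemma \ref{stab}. The constant $C_0$ depends only on the bounds for $g_0$.

At step $j$ we have $|\log\det(I+\ddb\psi_j)|\le m+Ct_j^{1/2}$ on $B_1$. Apply Lemma \ref{step} with $g=I$, and let $J$ be the second order Taylor polynomial of $w$ at $0$. Then
\[
|\psi_j-J|\le C\big(m+t_j^{1/2}+\delta_j|z|^3\big)
\]
on the whole domain of $\psi_j$. On $B_{1/4}$ this is Taylor's formula. Outside $B_{1/4}$, both $\psi_j$ and $J$ are $O(\delta_j|z|^3)$.

Since $\det(I+\ddb J)=1$ and $\delta_j$ is small, we can write $|z|^2+J=|S^{-1}z|^2+q'$, with $q'$ pluriharmonic, $|\det S|=1$ and $\|S\|\le2$. Put $T_{j+1}=\mu T_jS$ and $q_{j+1}(z)=\mu^{-2}(q_j+q')(\mu Sz)$. Then
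\[
|\psi_{j+1}(z)|=\mu^{-2}|(\psi_j-J)(\mu Sz)|\le C_2\big(\mu^{-2}(m+t_j^{1/2})+\mu\delta_j\big)\jb z^3,
\]
with $C_2$ independent of $\mu,C_1,t_0$.

Choose $\mu\le\frac14$ with $2C_2\mu^{1/2}\le1$, and then $C_1\ge2C_2\mu^{-5/2}$. This gives the required bounds on $\psi_{j+1}$ and $T_{j+1}$. Next choose $t_*$, and then $c$, so small that the smallness conditions above hold for all $t_0\in[\mu t_*,t_*]$. Finally choose $t_0$ in this interval so that $t=t_j$ for some $j$.
\end{proof}

\section{Asymptotics of the Bergman kernel function}\label{s3}

Throughout this section $A$ is large and $t=A^{-1/2}$. The sign $\equiv$ denotes equality up to a function that is $O(A^{-N})$ in $\cC^k(B_{1/4})$ for all $k$ and $N$.

\subsection{Rescaling}

Fix a chart as in Section \ref{s2} and a frame with $|e|^2_{h_0}=e^{-A\phi_0}$. Let $\chi\in\cC_c^\infty(B_4)$ equal $1$ on $B_3$. We extend the data from $B_2$ to $\C^n$ by replacing $\sigma$ with $\chi\sigma$ and $\phi_0$ with $\chi\phi_0+C\varrho(|y|^2)$. Here $\varrho$ is smooth and convex, vanishes on $[0,4]$, and has slope $1$ on $[9,\infty)$. For large $C$ the extended $\phi_0$ is uniformly strictly plurisubharmonic.

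For a function $w$ on $\C^n$, write $w^x(z)=w(x+tz)$. Put $U=A\phi_0+\sigma$. The weights $U^x$ lie in a fixed $\cW_\Lambda$. Lemmas \ref{loc} and \ref{glob}, with $R=1/t$, give
\begin{equation}\label{P0}
\log\big(A^{-n}P_0(x)\big)\equiv\sigma(x)+F(U^x).
\end{equation}
We first record the smooth case, which for polynomial rates is contained in \cite{CLMM}.

\begin{prop}\label{ref}
The function $\log(A^{-n}P_0)$ is bounded in $\cC^\infty$ and equals $\log(\omega_0^n/\vartheta^n)+O(t)$. If $\omega$ is a fixed K\"ahler form and $\omega_0=\omega+\gamma$, where $\gamma$ is a small $\omega$-harmonic form, then
\[
A^{-n}P_0=\sum_{j<N}b_jA^{-j}+O(\|\gamma\|_0+A^{-N})\quad\text{in }\cC^\infty .
\]
\end{prop}

\begin{proof}
Modulo affine functions,
\[
U^x(z)=\int_0^1(1-s)\nabla^2\phi_0(x+stz)(z,z)\,ds+\sigma(x+tz).
\]
This depends smoothly on $x$ and $t>0$ in $\cV$, because $\phi_0$ is quadratic and $\sigma$ is zero outside a compact set. Each derivative in $(x,t)$ is bounded in some norm $[\cdot]_d$, uniformly for $0<t\le1$. By Lemma \ref{smooth}, all derivatives of $F(U^x)$ in $(x,t)$ are bounded, and its limit at $t=0$ is $\log(\pi^{-n}\det g_0(x))$. The first assertion follows from \eqref{P0}.

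For the second, choose local potentials of $\gamma$ that depend linearly on $\gamma$. By Lemma \ref{smooth}, replacing $\gamma$ by $0$ changes $F(U^x)$ by $O(\|\gamma\|_0)$ in $\cC^\infty$. When $\gamma=0$, the function $e^{\sigma(x)+F(U^x)}$ has a Taylor expansion at $t=0$, by the preceding paragraph.

To identify its coefficients it suffices to consider integers $A$. Then $A^ne^{\sigma(x)+F(U^x)}$ is the Bergman function of the $A$-th power of a fixed line bundle on $\C^n$. On a complete K\"ahler manifold with Ricci curvature bounded below, the classical expansion holds on compact sets for powers of a uniformly positive bundle, twisted by a bundle of bounded curvature \cite[Theorem 6.1.1]{MM}. We use the Euclidean metric and the twist $e^{-\sigma}$. The Taylor series on $B_{1/4}$ is therefore $\sum b_jt^{2j}$.
\end{proof}

The core of the proof is the following a priori estimate.

\begin{prop}\label{apriori}
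Let $h$ have a representation \eqref{rep}. Put $\cE=\log(P_h/P_0)$ and $m_r=\|f_\varphi\|_r+\|v\|_r$. If $m_r\le c$ and $A\ge A_0$, then:
\begin{itemize}
\item[(a)] $\|\cE\|_r\le C(m_r+A^{-N})$;
\item[(b)] if $v=-\cE$, then $m_r\le C(\|\cE\|_r+A^{-N})$.
\end{itemize}
\end{prop}

Write $m=m_r$, which we may assume positive. Multiplying $h$ by a constant, we arrange that $\sup\varphi=0$. Then $|\varphi|\le Cm$ by Lemma \ref{stab}. If $K_h$ and $K_0$ are the diagonal Bergman kernels of $h$ and $h_0$ in a common frame, the condition $v=-\cE$ means that
\begin{equation}\label{FS}
A\varphi=\log(K_h/K_0),\qquad\text{and so}\qquad A\omega_\varphi=dd^c\log K_h-dd^c\log P_0 .
\end{equation}
We prove the proposition in three cases.

\subsection{The case $r=0$, $m\ge t^{1/4}$}

Here $t^{1/2}\le m^2$. Take $T$ from Lemma \ref{affine}, use the coordinate $z$ with $y=Tz$, and put $R=m^{-1/4}$. Then $\|T\|\le Cm^2$ and $TB_{3R}\subset B_1$. After absorbing $q$ and a constant into the frame, we have on $B_{3R}$
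\[
|e|_h^2\,dv=e^{-|z|^2-\psi}d\lambda(z),\qquad|\psi|\le Cm\jb z^3 .
\]
Multiply $\psi$ by a cutoff in $B_{3R}$ equal to $1$ on $B_{2R}$. Then $|\psi|\le Cm^{1/4}\le1$, so $\Phi=|z|^2+\psi$ lies in a fixed $\cW_\Lambda$. Lemmas \ref{loc} and \ref{glob} apply, with error $e^{-cR}=O(m^2)$.

Proposition \ref{ref} and the normalization of $\det T$ give $P_0\,dv=\pi^{-n}e^{O(m^2\jb z)}d\lambda(z)$ on $B_R$. By \eqref{freeze} and \eqref{fock}, for $|\zeta|<R/4$,
\begin{equation}\label{slow}
\begin{split}
\cE(T\zeta)&=F(\tau_\zeta\Phi)+n\log\pi+O(m^2\jb\zeta)\\
&=(H_I\psi-\psi)(\zeta)+O(m^2\jb\zeta^6).
\end{split}
\end{equation}
At $\zeta=0$ this proves (a), since the centre of the chart is arbitrary.

In case (b), by \eqref{FS} and Proposition \ref{ref}, the matrix of $A\omega_\varphi$ at $z=0$ is
\[
\Gamma(\Phi)+O(e^{-cR}+\|T\|^2)=I+\ddb H_I\psi(0)+O(m^2).
\]
Its determinant is $e^{f_\varphi(0)}$. Therefore $f_\varphi(0)=\cL_IH_I\psi(0)+O(m^2)$.

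Insert \eqref{slow} in the second identity of \eqref{conv}. Since $k_I$ is a Schwartz function and $|H_I\psi-\psi|\le Cm\jb\zeta^3$, the region $|\zeta|\ge R/4$ contributes $O(mR^{-4})=O(m^2)$. Thus $|f_\varphi(0)|\le C\|\cE\|_0+Cm^2$. It follows that $m\le C\|\cE\|_0+Cm^2$, which proves (b) for small $c$.

\subsection{The case $r=0$, $m<t^{1/4}$}

We return to the coordinate $y$. Extend $\varphi$ and $v$ to $\C^n$ by multiplying them by $\chi$, and put $u=A\varphi+v$. Whenever $|u^0|_\cV$ is small, Lemmas \ref{loc} and \ref{glob} give
\begin{align}
\cE(x)&\equiv F(U^x+u^x)-F(U^x),\label{locF}\\
\ddb\varphi(x)&\equiv\Gamma(U^x+u^x)-\Gamma(U^x)\quad\text{in case (b)}.\label{locG}
\end{align}

To check smallness, let $\varphi'$ be the convolution of the original $\varphi$ with a radial mollifier supported in $B_t$. By Lemma \ref{fixed}, on each ball of radius $t$ centred in $B_4$ the function $\varphi$ is within $Cmt^{2-1/16}$ of an affine function. Together with $|\varphi|\le Cm$, this gives
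\[
t^{-2}\|\varphi-\varphi'\|_{\cC^0(B_4)}+\|\varphi'\|_{\cC^2(B_4)}\le Cmt^{-1/16}.
\]
Consequently $|u^0|_\cV\le Cmt^{-1/16}\le Ct^{3/16}$.

Let $Q$ be the second order Taylor polynomial of $(A\phi_0)^0$ at $0$, and put $g=g_0(0)$. Then $[U^0-Q]_3\le Ct$. Since $m^2t^{-1/8}\le mt^{1/8}$, inequality \eqref{freeze} yields
\begin{equation}\label{fast}
\Theta(U^{t\zeta}+u^{t\zeta})-\Theta(U^{t\zeta})=D\Theta(Q)[\tau_\zeta u^0]+O(mt^{1/8}\jb\zeta^3).
\end{equation}

For (a) it remains, by \eqref{locF} and \eqref{fock}, to show that $(H_gu^0-u^0)(0)=O(m)$. The contribution of $v$ is at most $2m$. The spherical mean of $\varphi$ on $\{|y|_g=t\rho\}$, for the metric $g$, differs from $\varphi(0)$ by at most $Cmt^2(1+\rho)^2$. When $t(1+\rho)$ is small this follows from the first and third bounds in Lemma \ref{fixed}. Otherwise it follows from $|\varphi|\le Cm$. Integration against the Gaussian proves (a).

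In case (b), equations \eqref{locG} and \eqref{fast} show that $\ddb\varphi(0)$ equals $\ddb H_gu^0(0)=O(mt^{-1/16})$ up to $O(mt^{1/8}+A^{-N})$. Expanding the determinant,
\[
f_\varphi(0)=\cL_gH_gu^0(0)+O(mt^{1/8}+A^{-N}).
\]
For $|t\zeta|<\frac14$, equations \eqref{locF} and \eqref{fast} give
\[
(H_gu^0-u^0)(\zeta)=\cE(t\zeta)+O(mt^{1/8}\jb\zeta^3+A^{-N}).
\]
For all $\zeta$ the left side is $O(mt^{-1/16})$. By \eqref{conv} we obtain $m\le C(\|\cE\|_0+mt^{1/8}+A^{-N})$, which proves (b).

\subsection{The case $r>0$}

Choose $s$ with $\max\{r/2,\lceil r\rceil-1\}<s<r$. Then $s$ is not an integer, and
\[
0<\eta:=r-s<\theta:=\min\{s,1\}.
\]
By Lemma \ref{stab}, $\|\varphi\|_{s+2}\le Cm_s$. Hence $x\mapsto u^x$ has $\cC^s$ norm $O(m_s)$ with respect to $|\cdot|_\cV$. In particular, \eqref{locF} and \eqref{locG} hold.

Let $\cD$ be any of the operators that measure the top order part of the $\cC^r$ norm. If $r$ is an integer, these are $\cD=\partial^\beta$ with $|\beta|=r$. Otherwise they are
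\[
\cD=|y|^{|\beta|-r}(\tau_y-1)\partial^\beta,\qquad|\beta|=\lfloor r\rfloor,\quad0<|y|<\tfrac18 .
\]

\begin{lemma}\label{chain}
Let $V$ be a map from $\C^n$ to a normed space, and let $\Xi$ be a smooth map on a uniform neighbourhood of its image. Suppose that all derivatives of positive order of $V$ and $\Xi$ are bounded. If $W\in\cC^r$ and $\|W\|_s$ is small, then
\[
\cD\big(\Xi(V+W)-\Xi(V)\big)=D\Xi(V+W)[\cD W]+O(\|W\|_s).
\]
\end{lemma}

\begin{proof}
Put $G=\Xi(V+W)-\Xi(V)$. For $r\ge1$ the chain rule gives
\[
\partial^\beta G=D\Xi(V+W)[\partial^\beta W]+G_\beta .
\]
Here $G_\beta$ is a smooth function of $x$ and of the derivatives of $W$ of orders $0,\dots,|\beta|-1$, and it vanishes when these vanish. So $\|G_\beta\|_0\le C\|W\|_{|\beta|-1}$ and $\|G_\beta\|_1\le C\|W\|_{|\beta|}$, provided the norms on the right are at most $1$. The first bound settles the case of integer $r$. For noninteger $r>1$, use the second bound and the fact that $D\Xi(V+W)$ is Lipschitz.

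For $r<1$, Taylor's formula gives
\[
\tau_yG-G=D\Xi(V+W)[\tau_yW-W]+O\big(|y|\,\|W\|_0+|y|^{2s}\|W\|_s^2\big).
\]
This suffices because $2s>r$.
\end{proof}

Put $\psi=\cD\varphi$ and $w=\cD u=A\psi+\cD v$. Lemma \ref{stab} gives $\|\psi\|_2\le Cm$ if $r$ is not an integer, and $\|\psi\|_{2-\eta}\le Cm$ if it is. In both cases $[w^x]_2\le Cmt^{-\eta}$ for all $x$. Lemma \ref{chain}, applied to $\Xi=\log\det$, gives
\begin{equation}\label{linMA}
\cD f_\varphi=\tr\big((g_0+\ddb\varphi)^{-1}\ddb\psi\big)+O(m_s)\quad\text{on }B_1 .
\end{equation}

Fix $x\in B_{1/16}$. Let $Q$ be the second order Taylor polynomial of $A(\phi_0+\varphi)^x$ at $0$, and put $g=(g_0+\ddb\varphi)(x)$. The functions $\nabla^2(\phi_0+\varphi)$, $\sigma$ and $v$ are bounded in $\cC^\theta$. Hence $[U^x+u^x-Q]_3\le Ct^\theta$.

Apply Lemma \ref{chain} to \eqref{locF} and \eqref{locG}, and then use \eqref{freeze} and \eqref{fock}. With $\cR=m_s+mt^{\theta-\eta}+A^{-N}$, we find
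\begin{align}
\cD\cE(x+t\zeta)&=(H_gw^x-w^x)(\zeta)+O(\cR\jb\zeta^3),\qquad|t\zeta|<\tfrac1{16},\label{topF}\\
\ddb\psi(x)&=\ddb H_gw^x(0)+O(\cR)\qquad\text{in case (b)}.\label{topG}
\end{align}

In case (b), equations \eqref{linMA} and \eqref{topG} give $\cD f_\varphi(x)=\cL_gH_gw^x(0)+O(\cR)$. Now use \eqref{conv} and \eqref{topF}, and bound $H_gw^x-w^x$ by $Cmt^{-\eta}$ where $|t\zeta|\ge\frac1{16}$. Taking the supremum over $x$, $\cD$ and the charts, we get
\[
m\le C\big(\|\cE\|_r+m_s+mt^{\theta-\eta}+A^{-N}\big).
\]
By interpolation, $m_s\le\epsilon m+C_\epsilon m_0$ for any $\epsilon>0$. The case $r=0$ gives $m_0\le C(\|\cE\|_0+A^{-N})$. This proves (b).

For (a), by \eqref{topF}, \eqref{conv} and the case $r=0$, it suffices to show that
\begin{equation}\label{last}
\Big|\int\kappa_g(z)\,(\cL_g\psi)(x+tz)\,d\lambda(z)\Big|\le Cm .
\end{equation}
If $r$ is not an integer, this follows from $\|\psi\|_2\le Cm$.

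Suppose that $r$ is an integer. Let $(a^{j\bar k})$ be the cofactor matrix of the complex Hessian $g_0+\ddb\varphi$. It satisfies $\sum_j\partial_ja^{j\bar k}=0$. Therefore, summing over repeated indices,
\begin{gather*}
(\det g)\,\cL_g\psi=a^{j\bar k}\psi_{j\bar k}+\partial_jZ^j,\\
Z^j(y)=\big(a^{j\bar k}(x)-a^{j\bar k}(y)\big)\big(\psi_{\bar k}(y)-\psi_{\bar k}(x)\big).
\end{gather*}
By \eqref{linMA}, $a^{j\bar k}\psi_{j\bar k}=O(m)$ on $B_1$. Also $|Z^j(y)|\le Cm|y-x|^{1+\theta-\eta}$.

Split $\kappa_g$ using the cutoff $\chi(8tz)$. After one integration by parts in the term $\partial_jZ^j$, the inner part contributes $O(m+mt^{\theta-\eta})$ to \eqref{last}. In the outer part move $\cL_g$ onto the kernel. Gaussian decay and $\|\psi\|_0\le Cm$ bound that contribution by $Cm$. This proves \eqref{last} and completes the proof of Proposition \ref{apriori}.

\subsection{Proof of Theorem \ref{unif}}

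If $M_r(h)$ is small, Proposition \ref{apriori}(a) gives the first inequality, and so $E_r(h)$ is small. It therefore suffices to prove the following: if $E_r(h)$ is small, then $h$ has a representation with
\begin{equation}\label{canon}
v=-\log(P_h/P_0),\qquad\|f_\varphi\|_r+\|v\|_r\le C\big(E_r(h)+A^{-N}\big).
\end{equation}
We join $h_0$ to $h$ by prescribing the Bergman function, using the variational construction of \cite{BLY} and \cite[\S2.2]{Do}.

By Proposition \ref{ref}, $L$ has no base points. Put $d=\dim H^0(X,L)$ and $P^s=(1-s)P_0+sP_h$ for $s\in[0,1]$. Then $P^s>0$ and $\int P^sdv=d$. Fix a basis $(S_j)$ of $H^0(X,L)$. For a positive Hermitian matrix $G$ of determinant $1$, set
\[
N_G=\sum_{j,k}G_{jk}\langle S_j,S_k\rangle_{h_0},\qquad\Psi_s(G)=\int_X(\log N_G)\,P^s\,dv .
\]
The functions $\log|S|_{h_0}$ are bounded in $L^1$ as $S$ ranges over a unit sphere of $H^0(X,L)$. Hence $\Psi_s(G)\ge d\log\|G\|-C'$, with $C'$ independent of $s$ and $G$.

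Along a geodesic in the space of such matrices, $N_G$ has the form $\sum_je^{\mu_j\xi}|S'_j|_{h_0}^2$. Here $\xi$ is the parameter, $(S'_j)$ is a basis, and $\sum\mu_j=0$. So $\Psi_s$ is strictly geodesically convex. It has a unique critical point $G_s$, which is its minimum. By uniqueness and the uniform lower bound, $G_s$ is continuous in $s$.

If $N_G=\sum|S_j'|^2_{h_0}$, the critical point equation says that $(S'_j)$ is orthonormal for the metric $h_0P^s/N_G$. Thus $h^{(s)}=h_0P^s/N_{G_s}$ has Bergman function $P^s$. Conversely, take any metric with Bergman function $P^s$. After multiplying it by a constant, an orthonormal basis defines a critical point of determinant $1$. So $h^{(0)}$ and $h^{(1)}$ are constant multiples of $h_0$ and $h$.

We have $h^{(s)}=h_0e^{-A\varphi_s-v_s}$, where
\[
\varphi_s=A^{-1}\log(N_{G_s}/P_0),\qquad v_s=-\log(P^s/P_0).
\]
The path $\varphi_s$ is continuous in $\cC^\infty$, and $\varphi_0$ is constant. The path $v_s$ is continuous in $\cC^r$, and $\|v_s\|_r\le CE_r(h)$. With $c$ as in Proposition \ref{apriori}, let
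\[
\mathcal I=\big\{s\in[0,1]:\ \omega_{\varphi_s}>0,\ \ \|f_{\varphi_s}\|_r+\|v_s\|_r\le c\big\}.
\]
This set contains $0$. It is closed, because the lower bound on the determinant preserves positivity in the limit. For $s\in\mathcal I$, Proposition \ref{apriori}(b) gives
\[
\|f_{\varphi_s}\|_r+\|v_s\|_r\le C\big(E_r(h)+A^{-N}\big)\le c/2,
\]
provided $E_r(h)$ is small and $A$ is large. Hence $\mathcal I$ is also open. So $1\in\mathcal I$, which proves \eqref{canon}. \qed

\subsection{Proof of Theorem \ref{main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma_p$ be the $\omega$-harmonic representative of $A_p^{-1}c_1(L_p)-[\omega]$. By \eqref{class}, $\gamma_p=O(\eps_p)$ in $\cC^\infty$. The $\ddb$-lemma provides metrics $h_{0,p}$ with curvature $A_p(\omega+\gamma_p)$, which we use as reference metrics for large $p$.

By Proposition \ref{ref}, condition (i) is equivalent to $E_r(h_p)=O(\eps_p)$. Condition (ii) is equivalent to $M_r(h_p)=O(\eps_p)$. Theorem \ref{unif} shows that these are equivalent to each other. Condition (iii) includes (ii), and coincides with it if $n=1$. If $r$ is not an integer, (ii) implies (iii) by Lemma \ref{stab}.
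\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Take $\eps_p=A_p^{-a}$ and $N=\lceil a\rceil$. In (a), condition \eqref{class} holds, and $h_p=h_{0,p}e^{-A_p\varphi_p}$ with $\|dd^c\varphi_p\|_r=O(\eps_p)$. By elliptic regularity, $\varphi_p\in\cC^{r+1}$. The heat semigroup of the Hodge Laplacian commutes with $dd^c$ and is uniformly bounded on $\cC^r$ for small times. Applying it to $\varphi_p$ for a sufficiently short time, depending on $p$, gives smooth metrics that satisfy (iii). Hence (i) holds.

In (b), use the representation \eqref{canon}, which does not depend on $r$. By \eqref{canon} and Lemma \ref{stab}, both $v_p$ and $dd^c\varphi_p$ are $O(\eps_p)$ in every $\cC^r$. The same is then true of
\[
A_p^{-1}c_1(L_p,h_p)-\omega=\gamma_p+dd^c\varphi_p+A_p^{-1}dd^cv_p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By Yau's theorem \cite{Y}, the class $A_p^{-1}c_1(L_p)$ contains a unique K\"ahler form $\omega_{0,p}$ with $\omega_{0,p}^n=c_pb\,\vartheta^n$ for a constant $c_p$. The solution depends smoothly on the class, so these forms lie in a set $\cK$ as in Theorem \ref{unif}. By Proposition \ref{ref} and interpolation, the corresponding reference metrics satisfy $A_p^{-n}P_{0,p}=c_pb+o(1)$ in $\cC^\infty$.

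Either condition of the corollary forces $c_p\to1$, by integration over $X$. For the first, we use $\int P_p\,dv=\int P_{0,p}\,dv$. Given $c_p\to1$, the two conditions read $E_r(h_p)\to0$ and $M_r(h_p)\to0$. Theorem \ref{unif} applies.
\end{proof}

\section{Sharpness of the criterion}\label{s4}

In the first two examples $n\ge2$, $c_1(L,h)=\omega$, $L_p=L^p$, $A_p=p$ and $h_p=h^pe^{-p\varphi_p}$. We use coordinates $y$ centred at a point, in which $\omega$ has matrix $g_0=I+O(|y|)$.

\subsection{Condition (iii) is not necessary for integer $r$}

Let $r\ge0$ be an integer, let $a>0$, and let $\chi$ be a cutoff with small support equal to $1$ near $0$. Put
\[
\varphi_p=p^{-a}\chi(y)\,\mathrm{Re}(y_1^{r+1}\bar y_2)\,\log(|y|^2+1/p).
\]
The polynomial factor is harmonic and homogeneous of degree $r+2$. The derivatives of order $j\ge1$ of the logarithm are $O(|y|^{-j})$, uniformly in $p$. Hence
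\[
\|\tr_\omega dd^c\varphi_p\|_r=O(p^{-a}),\qquad\|dd^c\varphi_p\|_r=O(p^{-a}\log p).
\]
Expanding the determinant shows that (ii) holds with $\eps_p=p^{-a}$ and $h_p'=h_p$.

On the ball $|y|\le p^{-1/2}$, however,
\[
\partial_1^{r+1}\partial_{\bar2}\varphi_p=-\tfrac12(r+1)!\,p^{-a}\log p+O(p^{-a}).
\]
If $\|v_p\|_r=O(p^{-a})$, two integrations by parts show that the average of $p^{-1}\partial_1^{r+1}\partial_{\bar2}v_p$ against a mollifier on this ball is $O(p^{-a})$. So no choice of $h'_p=h_pe^{v_p}$ satisfies (iii).

\subsection{Uniform asymptotics with unbounded curvature}

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-\frac14]$ and to $0$ on $[-\frac18,\infty)$. Put $\ell_p=\frac14\log\log p$ and
\[
\xi=\ell_p\,\chi\Big(\frac{\log|y|}{\log p}\Big),\qquad\varphi_p=(e^\xi-1)|y_1|^2+(e^{-\xi}-1)|y_2|^2 .
\]
Then $|y||\nabla\xi|+|y|^2|\nabla^2\xi|\le C\ell_p/\log p$. On the support of $\varphi_p$,
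\[
g_0+\ddb\varphi_p=\operatorname{diag}(e^\xi,e^{-\xi},1,\dots,1)+O\big(\ell_pe^{\ell_p}/\log p\big).
\]
So $h_p$ is positively curved for large $p$, and (ii) holds for $r=0$ with $\eps_p=\ell_p/\sqrt{\log p}$. By Theorem \ref{main}, $p^{-n}P_p\to b_0$ uniformly.

On $|y|\le p^{-1/4}$, the form $p^{-1}c_1(L_p,h_p)$ has an eigenvalue of order $(\log p)^{1/4}$. Averaging over this ball as before shows that the normalized curvatures remain unbounded after any uniformly bounded change of the weights.

\subsection{A hypothesis on the classes is needed}

Let $L$ be a line bundle of degree one on an elliptic curve $E$, with translation invariant curvature. On $E\times E$ let $\omega$ be the curvature of $L\boxtimes L$, and give $L_p=L^{p^2}\boxtimes L$ the product metric. Then $p^{-2}c_1(L_p,h_p)^2=\omega^2$ exactly. But $L_p$ has base points, so $P_p$ has zeros. Thus the compactness hypothesis in Corollary \ref{cor2} cannot be omitted.

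\end{document}
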